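\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Short proofs of uniqueness \& non-uniqueness for coordinated fisheries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ergodic Mean Field Control system proposed by Lamonaca, Mazari-Fouquer \& Nadin for a fishery run by a central planner. Their main theorem, proved by bifurcation, yields non-constant solutions when the carrying capacity $k$ lies below a threshold $k^*<2$. We obtain it from one comparison: the planner's payoff has a maximiser which solves the system, and in a long lake an explicit strategy earns more than the uniform one. This argument covers every $k\in(1;2)$. We also give a short proof of their uniqueness theorem for large $k$, with a threshold that does not depend on the diffusion of the fishermen.
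\end{abstract}

\maketitle

\textbf{AMS-Subject Classification:} 35Q89, 35Q92, 49N80, 35A15.

\section{Introduction}

\subsection{Scope of the paper}
We first recall the question and the model behind it.

\textbf{Motivation and main goals.}
Should a planner spread fishermen evenly over a homogeneous lake? Lamonaca, Mazari-Fouquer \& Nadin \cite{LMN} study the stationary optimality system of this problem. Their main result is that it can have non-constant solutions when food is scarce. They also show that only the constant solution remains when food is abundant. Our goal is to prove both results by short arguments. No statement of \cite{LMN} is used in the proofs.

\textbf{Model under consideration.}
The lake is $\Omega=(0;\ell)$, the carrying capacity is a constant $k>1$, and $d,\nu>0$ are the diffusivities of the fish and of the fishermen. Unless stated otherwise, $\int$ and $\fint$ denote the integral and the mean over $\Omega$. If the fishermen have density $m\geq0$ with $\fint m=1$, the equilibrium density of fish solves
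\begin{equation}\label{Eq:Logistic}
-d\theta''=\theta(k-m-\theta),\quad \theta>0\quad\text{in }\Omega,\qquad \theta'(0)=\theta'(\ell)=0.
\end{equation}
To hold the fishermen at the density $m=\p^2$, the planner prescribes the drift $\alpha=2\nu\p'/\p$, at the cost $\frac12\alpha^2m=2\nu^2(\p')^2$. The stationary payoff, harvest minus cost, is therefore
\begin{equation}\label{Eq:J}
J(\p,\theta):=\fint\left(\theta\p^2-2\nu^2(\p')^2\right).
\end{equation}

\subsection{Main model and main results}
In Hopf-Cole variables, the ergodic Mean Field Control system of \cite{LMN} reads
\begin{equation}\label{S}\tag{S}
\begin{cases}
-2\nu^2\p''-\theta(1-\eta)\p=-\lambda\p,\quad \p>0&\text{in }\Omega,\\
-d\theta''-\theta(k-\p^2-\theta)=0,\quad\theta>0&\text{in }\Omega,\\
-d\eta''-\eta(k-\p^2-2\theta)=\p^2&\text{in }\Omega,\\
\p'=\theta'=\eta'=0&\text{on }\partial\Omega,\\
\fint\p^2=1.
\end{cases}
\end{equation}
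The unknowns are the functions $\theta,\eta,\p$ and the number $\lambda$. There is always the constant solution
\begin{equation}\label{Eq:Constant}
(\theta,\eta,\lambda,\p)=\Big(k-1,\frac1{k-1},k-2,1\Big),
\end{equation}
whose payoff is $k-1$.

\subsubsection{A uniqueness result}
The first statement is \cite[Theorem 1]{LMN}, with a threshold that is now independent of $\nu$.

\begin{theorem}[Uniqueness]\label{Th:Uniqueness}
Let $d,\nu,\ell>0$. If
\[k\geq k_0:=2\Big(1+\frac{3\ell}{2\sqrt d}\Big)^2,\]
then \eqref{S} has no solution other than \eqref{Eq:Constant}.
\end{theorem}

\subsubsection{Multiple solutions}
Our main result is the following.

\begin{theorem}[Non-uniqueness]\label{Th:NonUniqueness}
Let $d,\nu>0$ and $k\in(1;2)$. There is $\ell_0=\ell_0(k,d,\nu)>0$ such that, for every $\ell\geq\ell_0$, system \eqref{S} has a non-constant solution on $(0;\ell)$ which extends to an $\ell$-periodic solution on $\R$.
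\end{theorem}

Theorem 2 of \cite{LMN} provides some $k^*\in(1;2)$ and, for each $k_1\in(1;k^*)$, a length $\ell(k_1)$ with the following property: every neighbourhood of $k_1$ contains a value $k$ for which \eqref{S} has a non-constant $\ell(k_1)$-periodic solution. Theorem \ref{Th:NonUniqueness} gives this with any $k^*\in(1;2)$, with $\ell(k_1)=\ell_0(k_1,d,\nu)$ and with $k=k_1$. The particular values of $k^*$ and $\ell(k_1)$ chosen in the proof in \cite{LMN} can also be recovered; see Section \ref{Se:Periods}.

\subsubsection{Some comments on the proofs}
In \cite{LMN}, non-uniqueness comes from the Crandall-Rabinowitz theorem \cite{CR}. This requires linearising \eqref{S}, locating the roots of a cubic, finding the kernel and cokernel of the linearised operator, and checking transversality. We maximise $J$ instead, so that it suffices to exhibit one strategy with payoff above $k-1$.

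The idea for this strategy is due to the authors of \cite{LMN}. In \cite[Section 1.2.3]{LMN} they suggest fishing at the rate $k/2$ in most of the lake and sending the remaining fishermen to a small zone. They compute the gain formally, after dropping the diffusions and the cost, and leave a rigorous version open. We observe that only a lower bound on the harvest is needed, and that Picone's identity gives one in a single line. The solutions obtained in this way are better than \eqref{Eq:Constant} for the planner. The method does not describe the local branch through \eqref{Eq:Constant}, which is additional information given by the bifurcation proof.

For uniqueness, \cite{LMN} derives Lasry-Lions monotonicity from a pointwise gradient bound on $\theta/(1-\eta)$. That bound rests on estimates of $\lambda$, $\p$, $\p'$ and $\eta'$, and on an estimate of $\theta'$ of Bai, He \& Li type \cite{BHL}. We compare a solution with \eqref{Eq:Constant} only, by means of the test function $\theta\ln(\theta/(k-1))$. The only estimate that then requires $k$ to be large is $\theta\geq k/2$.

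\subsection{Structure of the paper}
Theorem \ref{Th:NonUniqueness} is proved in Sections \ref{Se:SetUp}--\ref{Se:Competitor}, and Theorem \ref{Th:Uniqueness} in Section \ref{Se:Uniqueness}. The two proofs share only the facts collected in Section \ref{Se:SetUp}.

\subsection{Bibliographical references}

\subsubsection{Logistic equations and optimal harvesting}
The theory of \eqref{Eq:Logistic}, including Lemma \ref{Le:Logistic} below, is classical \cite{BHR,CC}. So is the use of the direct method and of an adjoint state in harvesting problems; see Ding \& Lenhart \cite{DL}, who also treat a penalty on the gradient of the effort. Mazari \& Ruiz-Balet \cite{MRB} maximise $\fint\theta m$ under integral and pointwise constraints on $m$. In the limit of large diffusivity, they find that concavity turns into convexity when the mean effort reaches half of the mean resources. In our normalisation this is $k=2$.

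\subsubsection{Variational methods for Mean Field Games}
Lasry \& Lions \cite{LL} pointed out that Mean Field systems can be read as optimality conditions. Identity \eqref{Eq:LL} below is the one behind their uniqueness argument, written for a solution and the constant state. Cirant \& Verzini \cite{CV} used both variational and bifurcation methods, after a Hopf-Cole transform, to find non-constant solutions of a two-population ergodic system.

\subsubsection{Harvesting Mean Field Games}
The competitive counterpart of \eqref{S}, in which $\eta$ is absent, is studied in \cite{KMR,LMN2,AM}. Uniqueness is obtained in \cite{LMN2} by comparison with a single reference solution, and identity \eqref{Eq:Mean} is used there to bound $\theta$ from below in one dimension. Logarithmic entropies of the fish density appear in the long-time analysis of \cite{LMN2,AM}. For the cooperative system \eqref{S}, we know of no earlier proofs besides those of \cite{LMN}.

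\subsection{Open problems}
\begin{enumerate}
\item Does Theorem \ref{Th:Uniqueness} hold with $k_0=2$? By Theorem \ref{Th:NonUniqueness}, no smaller threshold works for all $\ell$. By Theorem \ref{Th:Criterion} below, a counterexample must have $\eta>1$ somewhere.
\item Does Theorem \ref{Th:Uniqueness} extend to higher dimensions? In our proof, the obstacle is Lemma \ref{Le:Half}.
\end{enumerate}

\section{Non-uniqueness: proof of Theorem \ref{Th:NonUniqueness}}

\subsection{Strategy of proof and set-up}\label{Se:SetUp}
Let $H:=W^{1,2}(\Omega)$, which embeds compactly in $C([0;\ell])$, and let
\[\mathcal A:=\Big\{(\p,\theta)\in H\times H:\ \fint\p^2=1,\ \theta\text{ solves \eqref{Eq:Logistic} with }m=\p^2\Big\}.\]
We show that $\max_{\mathcal A}J$ is attained at a solution of \eqref{S}, and then that it exceeds $k-1$.

For $v\in H$, we read $-v''$ as the element $\chi\mapsto\int v'\chi'$ of $H^*$, which encodes the Neumann condition. All our equations have continuous coefficients, so their weak solutions belong to $C^2([0;\ell])$. We will use the following fact.
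\begin{itemize}
\item[(P)] If $q$ is continuous and $v\geq0$, $v\not\equiv0$, is a Neumann solution of $v''=qv$, then $v>0$ on $[0;\ell]$.
\end{itemize}
Indeed, $v'$ vanishes at any zero of $v$, and the Cauchy problem has a unique solution.

\begin{lemma}\label{Le:Logistic}
Let $k>1$ and let $m\in C([0;\ell])$ satisfy $m\geq0$ and $\fint m=1$. Then \eqref{Eq:Logistic} has a solution. Every solution satisfies $\theta\leq k-\min m$ and Picone's identity
\begin{equation}\label{Eq:Picone}
\int\theta\chi^2=\int\left((k-m)\chi^2-d(\chi')^2\right)+d\int\Big(\chi'-\frac{\theta'}{\theta}\chi\Big)^2\qquad\text{for all }\chi\in H.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Logistic}]
The functional $v\mapsto\int\big(d(v')^2-(k-m)v^2+\frac23|v|^3\big)$ is coercive and weakly lower semicontinuous on $H$, and it is negative at small positive constants. By (P), the absolute value of a minimiser solves \eqref{Eq:Logistic}. At a maximum point of a solution $\theta$ we have $\theta'=0$, even at an endpoint, hence $\theta''\leq0$ and $\theta\leq k-m$ there. To get \eqref{Eq:Picone}, test \eqref{Eq:Logistic} with $\chi^2/\theta$ and use $\theta'(\chi^2/\theta)'=(\chi')^2-(\chi'-\chi\theta'/\theta)^2$.
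\end{proof}

We record two consequences of \eqref{Eq:Picone}. First, $\chi=1$ gives
\begin{equation}\label{Eq:Mean}
\fint\theta=k-1+d\fint\Big(\frac{\theta'}{\theta}\Big)^2\geq k-1.
\end{equation}
Second, the symmetric operator $Lv:=-dv''-(k-m-2\theta)v$ satisfies
\begin{equation}\label{Eq:Coercive}
\langle Lv,v\rangle\geq\int\theta v^2\qquad\text{for all }v\in H.
\end{equation}
Thus $L:H\to H^*$ is injective, and it is an isomorphism by the Fredholm alternative.

\subsection{The maximum is attained at a solution}

\begin{proposition}\label{Pr:Max}
For any $k>1$ and $\ell>0$, system \eqref{S} has a solution such that $J(\p,\theta)=\max_{\mathcal A}J$.
\end{proposition}

We use the Lagrange multiplier rule \cite[Section 9.3]{Lu}: let $X,Y$ be Banach spaces and let $F:X\to\R$ and $G:X\to Y$ be $C^1$. If $z$ is a local maximiser of $F$ on $\{G=0\}$ and $G'(z)$ is onto, then $F'(z)=\Lambda\circ G'(z)$ for some $\Lambda\in Y^*$.

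\begin{proof}[Proof of Proposition \ref{Pr:Max}]
The set $\mathcal A$ contains $(1,k-1)$. On $\mathcal A$ we have $0<\theta\leq k$, hence $J\leq k-2\nu^2\fint(\p')^2$. Testing \eqref{Eq:Logistic} with $\theta$ gives $d\fint(\theta')^2\leq k^3$. A maximising sequence therefore has a subsequence converging weakly in $H\times H$, and uniformly, to some $(\p,\theta)$. The normalisation and the equation pass to the limit. Moreover $\theta\geq0$, and $\fint\theta\geq k-1>0$ by \eqref{Eq:Mean}, so $\theta>0$ by (P). Thus $(\p,\theta)\in\mathcal A$, and it is a maximiser because $J$ is weakly upper semicontinuous. Replacing $\p$ by $|\p|$, we may assume $\p\geq0$.

Since $\min\theta>0$ is an open condition, $(\p,\theta)$ is a local maximiser of $\ell J$ on the zero set of
\[G:H\times H\to H^*\times\R,\qquad G(\p,\theta):=\Big(-d\theta''-\theta(k-\p^2-\theta),\ \int\p^2-\ell\Big).\]
Both $J$ and $G$ are continuous polynomial maps. The derivative
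\[G'(\p,\theta)[u,v]=\Big(Lv+2\theta\p u,\ 2\int\p u\Big)\]
is onto, as $\p\not\equiv0$ and $L$ is onto. Hence there is $(\eta,\lambda)\in H\times\R$ such that, for all $u,v\in H$,
\[\int\left(\p^2v+2\theta\p u-4\nu^2\p'u'\right)=\langle Lv,\eta\rangle+2\int(\theta\eta+\lambda)\p u.\]
The choice $u=0$ gives $L\eta=\p^2$, which is the equation for $\eta$ in \eqref{S}. The choice $v=0$ gives the equation for $\p$. Finally, $\p>0$ by (P).
\end{proof}

\subsection{A strategy that beats the uniform one}\label{Se:Competitor}

\begin{lemma}\label{Le:Competitor}
If $k\in(1;2)$, then $\max_{\mathcal A}J>k-1$ for all large enough $\ell$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Competitor}]
We have $k^2/4>k-1$ and $1-k/2>0$. We can thus fix smooth functions $\zeta,b\geq0$ on $[0;1]$, with disjoint supports, such that
\[\zeta\leq1,\qquad\frac{k^2}4\int_0^1\zeta^2>k-1,\qquad\int_0^1b=1-\frac k2.\]
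Set $\p(x):=\sqrt{k/2+b(x/\ell)}$ and $\chi(x):=\sqrt{k/2}\,\zeta(x/\ell)$. As $\fint\p^2=1$, Lemma \ref{Le:Logistic} provides $\theta$ with $(\p,\theta)\in\mathcal A$. We have $\p^2\geq\chi^2$ everywhere and $\p^2=k/2$ on the support of $\chi$, so \eqref{Eq:Picone} gives
\[J(\p,\theta)\geq\fint\left((k-\p^2)\chi^2-d(\chi')^2-2\nu^2(\p')^2\right)=\frac{k^2}4\int_0^1\zeta^2-\frac C{\ell^2},\]
where $C$ does not depend on $\ell$. For large $\ell$, the right-hand side exceeds $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:NonUniqueness}]
For large $\ell$, Proposition \ref{Pr:Max} and Lemma \ref{Le:Competitor} give a solution of \eqref{S} on $(0;\ell/2)$ with $J>k-1$. It is not constant, because $\p\equiv1$ would imply $J=\fint\theta\leq k-1$ by Lemma \ref{Le:Logistic}. Extend $\theta,\eta,\p$ to even $\ell$-periodic functions. Thanks to the Neumann conditions, the extensions are $C^2$ and solve the three equations on $\R$. Their derivatives vanish at $0$ and $\ell$, and $\p^2$ has mean $1$ on $(0;\ell)$.
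\end{proof}

\subsection{A complement: the periods found by bifurcation}\label{Se:Periods}
This paragraph is not needed for either theorem. The cubic that appears in \cite[Section 2.2]{LMN} can be written
\[P_k(X)=2\nu^2X(dX+k-1)^2-4d(2-k)X+4(k-1)^2.\]
For $k_1$ below the threshold $k^*$ of that paper, $P_{k_1}$ has two positive roots, and the period chosen there is $\ell(k_1)=2\pi/\sqrt X$, with $X$ the larger root. Since $P_k(X)$ is increasing in $k>1$, the next result gives a non-constant solution with this same period for every $k\in(1;k_1)$.

\begin{proposition}\label{Pr:Periods}
If $k>1$, $X>0$ and $P_k(X)<0$, then \eqref{S} has a non-constant $\ell$-periodic solution with $\ell=2\pi/\sqrt X$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Pr:Periods}]
As above, it suffices to find an admissible pair with $J>k-1$ on $(0;\pi/\sqrt X)$. All means below are over this interval. For small $t$, let $f:=1+t\cos(\sqrt Xx)$ and $\theta:=cf$, where
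\[c:=k-1+d\fint\Big(\frac{f'}f\Big)^2=k-1+\frac{dX}2t^2+O(t^3).\]
Then $\theta$ solves \eqref{Eq:Logistic} with
\[m:=k-cf+d\frac{f''}f=1-t(dX+k-1)\cos(\sqrt Xx)+O(t^2)\quad\text{in }C^1.\]
We have $m>0$, and $\fint m=1$ because $\fint f''/f=\fint(f'/f)^2$. Since $\fint\theta m=kc-c^2(1+t^2/2)$,
\begin{align*}
J(\sqrt m,\theta)&=k-1+\frac{t^2}2\left((2-k)dX-(k-1)^2\right)-\frac{t^2}4\nu^2X(dX+k-1)^2+O(t^3)\\
&=k-1-\frac{t^2}8P_k(X)+O(t^3),
\end{align*}
which exceeds $k-1$ for small $t\neq0$.
\end{proof}

\section{Uniqueness: proof of Theorem \ref{Th:Uniqueness}}\label{Se:Uniqueness}
Let $(\theta,\eta,\lambda,\p)$ be any solution of \eqref{S}, let $m:=\p^2$, and let $L$ be as in Section \ref{Se:SetUp}. The equation for $\eta$ can be written in two ways:
\begin{equation}\label{Eq:Eta}
L\eta=m,\qquad L(1-\eta)=2\theta-k.
\end{equation}
The operator $L$ obeys the maximum principle. Indeed, if $Lv\geq0$ and $v_-:=\max(-v,0)$, then \eqref{Eq:Coercive} gives $0\leq\langle Lv,v_-\rangle=-\langle Lv_-,v_-\rangle\leq-\int\theta v_-^2$, so $v\geq0$. In particular $\eta\geq0$.

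\subsection{A sufficient condition for uniqueness}

\begin{theorem}\label{Th:Criterion}
If $k\geq2$, the only solution of \eqref{S} with $\eta\leq1$ is \eqref{Eq:Constant}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Th:Criterion}]
Test the equation for $\p$ with $\p-1/\p$. As $\int(m-1)=0$, the term in $\lambda$ disappears and
\begin{equation}\label{Eq:LL}
I:=\int\theta(1-\eta)(m-1)=2\nu^2\int(\p')^2\Big(1+\frac1{\p^2}\Big)\geq0.
\end{equation}
To bound $I$ from above, set $a:=k-1\geq1$ and $w:=\theta\ln(\theta/a)$. Then $w'=0$ on $\partial\Omega$, and the inequalities $1-1/s\leq\ln s\leq s-1$ give
\begin{equation}\label{Eq:Log}
\theta-a\leq w\leq\frac{\theta(\theta-a)}a.
\end{equation}
By \eqref{Eq:Logistic}, $-dw''=(w+\theta)(k-m-\theta)-d(\theta')^2/\theta$. Dropping the last term, we find
\[\theta(m-1)+Lw\leq\theta(w-\theta+a).\]
The right-hand side is non-negative by \eqref{Eq:Log}, and $0\leq1-\eta\leq1$. The inequality thus remains true when its left-hand side alone is multiplied by $1-\eta$. We integrate, and use $\int(1-\eta)Lw=\int(2\theta-k)w$, which follows from \eqref{Eq:Eta}. With $\theta\leq k$ and \eqref{Eq:Log}, this yields
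\begin{align*}
I&\leq\int\big((k-\theta)w-\theta(\theta-a)\big)\leq-\frac1a\int\theta(\theta-1)(\theta-a)\\
&=-\frac1a\int(\theta+a-1)(\theta-a)^2-(a-1)\int(\theta-a).
\end{align*}
Here $\theta+a-1>0$, and $\int(\theta-a)\geq0$ by \eqref{Eq:Mean}. Comparing with \eqref{Eq:LL}, we get $\theta\equiv a$ and $\p\equiv1$. Then $\eta=L^{-1}1=1/a$ and $\lambda=k-2$.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Uniqueness}}

\begin{lemma}\label{Le:Half}
If $k\geq k_0$, then $\theta\geq k/2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Half}]
Let $y:=k-\theta\geq0$. Identity \eqref{Eq:Mean} reads $\int\big(y+d(y')^2/\theta^2\big)=\ell$, so $\min y\leq1$. We use $\theta\leq k$ and the arithmetic-geometric mean inequality, in the manner of Modica \& Mortola \cite{MM}:
\[\ell\geq\frac{2\sqrt d}k\int\sqrt y\,|y'|\geq\frac{4\sqrt d}{3k}\left((\max y)^{3/2}-1\right).\]
As $k\geq k_0\geq2$, it follows that
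\[(\max y)^{3/2}\leq1+\frac{3k\ell}{4\sqrt d}\leq\frac k2\Big(1+\frac{3\ell}{2\sqrt d}\Big)\leq\Big(\frac k2\Big)^{3/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Uniqueness}]
By Lemma \ref{Le:Half} and \eqref{Eq:Eta}, $L(1-\eta)\geq0$. The maximum principle gives $\eta\leq1$; this step is taken from \cite[Section 3.2]{LMN}. Since $k\geq2$, Theorem \ref{Th:Criterion} shows that the solution is \eqref{Eq:Constant}.
\end{proof}

\end{document}
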